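\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\tf}{tf}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Rc}{Rc}
\newcommand{\e}{\epsilon}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\fk}{\mathfrak k}
\newcommand{\Do}{\mathring D^2}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title{Free data and existence for asymptotically hyperbolic Bach-flat metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all formal power series for asymptotically hyperbolic Bach-flat $4$-metrics, without the Neumann condition imposed by Alaee and Woolgar. The data obey a vector constraint and a scalar constraint, the second of which is missing from their theorem. We then pass from series to metrics. On a closed $3$-manifold, every nondegenerate series is a limit of expansions of complete Bach-flat metrics with the same first two coefficients. Outside a nowhere dense set, these two smooth coefficients can be prescribed at will. Finally, we show that the Neumann condition selects Einstein expansions exactly when conformal infinity contains a metric of constant curvature. Every other smooth conformal class is one end of infinitely many complete Bach-flat metrics that obey the Neumann condition at both ends and are nowhere conformally Einstein.
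\end{abstract}

\maketitle

\section{Introduction}

Fefferman and Graham \cite{FG} solved the Einstein equation in formal power series about conformal infinity and identified the free data. For data that are smooth but not analytic, finding an actual metric is a separate problem. Gursky and Sz\'ekelyhidi \cite{GS} solved it on a collar, for any smooth conformal infinity.

Here we treat both problems for the four-dimensional Bach equation
\begin{equation}
B_{ac}:=\nabla^b\nabla^dW_{abcd}+\tfrac12W_{abcd}R^{bd}=0,
\end{equation}
the conformally invariant Euler--Lagrange equation of $\int|W|^2dV$. We look for solutions in the normal form
\begin{equation}\label{nf}
g=x^{-2}(dx^2+h_x),
\end{equation}
where $h_x=h(x)$ is a family of metrics on a $3$-manifold $\Sigma$. A formal power series $h_x$ with $B_g=0$ is a \emph{Poincar\'e--Bach series}. A \emph{complete Poincar\'e--Bach metric} is a Bach-flat metric on the interior of a compact manifold that has the form \eqref{nf} near each boundary component, with $h_x$ smooth up to $x=0$. Primes denote $x$-derivatives, and $h'(0)=0$ is called the \emph{Neumann condition}.

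\subsection{The free data}
Alaee and Woolgar \cite[Theorem 1.1]{AW} assume the Neumann condition. They state that a series exists, and is unique, for any choice of $h_0=h(0)$, of $\Phi=\tf h''(0)$, of a divergence-free $\Psi=\tf h'''(0)$, and of the traces $T_i=\tr_{h_0}h^{(i)}(0)$. To drop the Neumann condition, put $L=\frac12h_x'$, $H=\tr L$ and
\begin{equation}\label{AFS}
\begin{gathered}
A=\tf L,\qquad F=\tf(A'+\Rc_{h_x})-\tfrac13HA,\\
S=\tf(F'-4A\circ F)-4\curl^2A.
\end{gathered}
\end{equation}
The notation is explained in Section 2. At $x=0$ these tensors equal $\frac12\tf h'$, $\frac12\tf h''$ and $\frac12\tf h'''$, plus terms with fewer $x$-derivatives. Given $h_0$ and the $T_i$, we may therefore use them as data. Write $Z=\tf\Rc_{h_0}$.

\begin{theorem}\label{t1}
Let $h_0$ be a metric on $\Sigma^3$, let $A,F,S$ be smooth tracefree symmetric tensors, and let $T_i$, $i\ge1$, be smooth functions.
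\begin{enumerate}
\item[(i)] A Poincar\'e--Bach series with these data exists if and only if
\begin{align}
\mathcal H&:=2\dv\dv F+2\langle F,Z\rangle-|F|^2+2\langle A,S\rangle+4|\curl A|^2=0,\label{H}\\
\mathcal M_k&:=D^iS_{ik}+F^{ij}D_kA_{ij}-2D_i(F^{ij}A_{jk})+\tfrac13D_k\langle F,A\rangle=0.\label{M}
\end{align}
It is then unique.
\item[(ii)] The series converges near $x=0$ if $h_0,A,F,S$ and $\sum T_ix^i/i!$ are real-analytic.
\item[(iii)] The series is conformal to a formal Poincar\'e--Einstein metric if and only if $A=F=0$.
\end{enumerate}
\end{theorem}

When $h'(0)=0$ we have $F=\frac12\Phi+Z$ and $S=\frac12\Psi$. Then \eqref{M} is the condition $\dv\Psi=0$ of \cite{AW}, while \eqref{H} reads
\begin{equation}
\dv\dv(\Phi+2Z)=\tfrac14|\Phi|^2-|Z|^2 .
\end{equation}
So $\Phi$ is not free. On a closed manifold $\|\Phi\|_{L^2}=2\|Z\|_{L^2}$, and a flat torus admits only $\Phi=0$. The argument in \cite{AW} deduces $B_{00}=0$ from $B_{ij}=0$, but its recursion solves only the tracefree part of $B_{ij}=0$. The corollaries of \cite{AW} concern data with $F=0$, for which \eqref{H} holds.

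By conformal invariance, Theorem \ref{t1} describes a Cauchy problem, and its method is classical. The Lorentzian Cauchy problem was studied by Schimming \cite{Schi}, and \eqref{H} and \eqref{M} are Riemannian versions of the constraints of Weyl gravity \cite{Bo,KOT}. Anderson \cite{An} studied boundary data in harmonic gauge. Our main results are the next two theorems.

\subsection{From series to metrics}
For a function $n$ and a vector field $X$ on $\Sigma$, define
\begin{equation}
\begin{split}
\cR(n,X)&=\tf\cL_Xh_0+2nA,\\
\cG_F(n,X)&=\tf(D^2n-\cL_XA)+n(Z-F)+\tfrac13(\dv X)A .
\end{split}
\end{equation}
We call the data \emph{nondegenerate} if $\cR(n,X)=\cG_F(n,X)=0$ implies $n\equiv0$. This is an analogue of the absence of Killing initial data in general relativity \cite{Mon}, except that symmetries tangent to $\Sigma$ are allowed. We call $(h_0,A)$ \emph{nowhere flat} if no nonempty open subset of $\Sigma$ embeds in a conformally flat $4$-manifold with induced metric $h_0$ and tracefree second fundamental form $A$.

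\begin{theorem}\label{t2}
Let $\Sigma$ be closed and connected.
\begin{enumerate}
\item[(i)] Let $h_x$ be a Poincar\'e--Bach series with smooth nondegenerate data. There are complete Poincar\'e--Bach metrics $g_\e$ on $\mathbb R\times\Sigma$ whose expansions at the first end have exactly the coefficients $h(0)$ and $h'(0)$, and whose higher coefficients each converge in $C^\infty$ to those of $h_x$ as $\e\to0$.
\item[(ii)] Let $h_0$ be a smooth metric and $h_1$ a smooth symmetric tensor, and put $A=\frac12\tf h_1$. Suppose that $(h_0,A)$ is nowhere flat, or is real-analytic, or has $A\equiv0$. Then some complete Poincar\'e--Bach metric on $\mathbb R\times\Sigma$ has $h(0)=h_0$ and $h'(0)=h_1$ at its first end.
\end{enumerate}
\end{theorem}

By the Codazzi equation, $(h_0,A)$ is nowhere flat if $\curl A$ has no zeros. Since $\curl A$ has five components, Thom transversality shows that for each $h_0$ this holds on an open dense set of $A$. Part (ii) is a Bach counterpart of the theorem of \cite{GS}. We borrow from that paper the strategy of correcting a formal solution on a thin collar with an inverse whose norm grows polynomially. The linear theory here is different.

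\subsection{Selecting Einstein metrics}
Maldacena \cite{Ma} argued that, for perturbations of hyperbolic space, the Neumann condition selects the Einstein solutions of the Bach equation. Blitz and Gover \cite[Theorem 5.1]{BG} state that every compact Bach-flat manifold with umbilic boundary is conformally Poincar\'e--Einstein to infinite order. That statement needs a further hypothesis. The product $S^2_+\times S^2$ of a unit hemisphere and a unit sphere is Einstein with totally geodesic boundary, yet $F\ne0$ there. We determine exactly which conformal infinities force the conclusion.

\begin{theorem}\label{t3}
Let $(\Sigma,h_0)$ be a smooth closed connected Riemannian $3$-manifold.
\begin{enumerate}
\item[(i)] If $[h_0]$ contains a metric of constant sectional curvature, then every Poincar\'e--Bach series with $h(0)=h_0$ and $h'(0)=0$ is conformal to a formal Poincar\'e--Einstein metric.
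\item[(ii)] Otherwise there are complete Poincar\'e--Bach metrics $g_\e$ on $\mathbb R\times\Sigma$, for all small $\e>0$, with $h'(0)=0$ at both ends and with $h(0)=h_0$ and $F\not\equiv0$ at the first end. They are neither conformally Einstein nor half conformally flat on any open set, and $0<\int|W_{g_\e}|^2dV\le C\e$.
\end{enumerate}
\end{theorem}

Part (i) is essentially due to Gursky and Zhang \cite[Lemma 3.2]{GZ}, who obtain $F=0$ by the same integration under the extra assumption $S=0$. Part (ii) applies to every class near the round sphere other than the round class itself. The energy bound shows that the $g_\e$ fall into infinitely many conformal classes, and that small Weyl energy does not restore the selection principle.

\subsection{Some open questions}
Our results fall short of the best conceivable ones in two ways. Theorem \ref{t2}(ii) leaves open those non-analytic data with $A\not\equiv0$ that are flat on some open set. Also, our metrics have two ends, and we prescribe the conformal class at only one. We do not know which $[h_0]$ occur in Theorem \ref{t3}(ii) if conformal infinity must be connected.

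\subsection{Preview}
Section 2 fixes notation. In Section 3 we derive the constraints, and in Section 4 we solve them. In Section 5 we perturb approximate solutions on thin collars to exact ones. Section 6 contains the proofs of the three theorems.

\section{Preliminaries}

\subsection{Notation and conventions}
For a metric $h$ on $\Sigma$, we write $D$ for its connection, $\Delta=\tr D^2$, $\tf$ for the tracefree part and $\Do=\tf D^2$. We identify vectors with $1$-forms. The symmetrized product of two symmetric tensors is $A\circ F$, and $*$ denotes a contraction with bounded coefficients. On tracefree symmetric tensors, $(\curl A)_{ij}=\varepsilon_{kl(i}D^kA^l{}_{j)}$. This operator is formally self-adjoint, and its sign never matters, so $\Sigma$ need not be orientable. A quantity is $O(\e^\infty)$ if it and all its derivatives decay faster than every power of $\e$.

\subsection{The York decomposition}
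Let $\Sigma$ be closed and put $\cK X=\tf\cL_Xh$. A tracefree, divergence-free symmetric tensor is called \emph{TT}. Each tracefree symmetric tensor splits uniquely and $L^2$-orthogonally as $b_0+\cK V$, with $b_0$ TT and $V\perp\ker\cK$ \cite{Y}. We denote by $\Pi$ and $\Pi_0$ the orthogonal projections onto the TT tensors and onto $\ker\cK$. The first is pseudodifferential of order zero and the second has finite rank.

If $\gamma$ is smooth and $C^1$-close to $h$, then
\begin{equation}\label{York}
T_\gamma(a,X)=\tf_\gamma(a-\cL_X\gamma),\qquad a\text{ TT for }h,\quad X\perp\ker\cK,
\end{equation}
is a small elliptic perturbation of $T_h$. It is therefore an isomorphism from the pairs in $H^s\times H^{s+1}$ onto the $\gamma$-tracefree tensors in $H^s$, for every $s$.

Commuting derivatives shows that $\dv\Delta-\Delta\dv$ has order one, that $\curl^2+\Delta-\frac34\cK\dv$ has order zero, and that
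\begin{equation}\label{divK}
\int\langle\dv\cK V,Df\rangle=\int\tfrac43\langle D\dv V,Df\rangle+2\Rc(V,Df).
\end{equation}
The operators $\cK$, $\Do$ and $V\mapsto(\curl\cK V,D\dv V)$ have injective symbols, and so satisfy elliptic estimates.

\subsection{Poincar\'e--Einstein metrics}
For each $h_0$ and each TT tensor $\Psi$ there is a formal Einstein metric \eqref{nf} with $h'(0)=0$, $h''(0)=-2P_{h_0}$ and $h'''(0)=\Psi$, where $P$ is the Schouten tensor. Every formal Einstein metric \eqref{nf} is of this kind \cite{FG}. These metrics are Bach-flat.

\subsection{Conformal compactification}\label{compact}
A Bach-flat metric $\tilde g$ on a compact manifold with boundary yields the complete Poincar\'e--Bach metric $\rho^{-2}\tilde g$, where $\rho$ is positive in the interior and equals the distance to the boundary near it. Under $\tilde g\mapsto e^{2\phi}\tilde g$ the boundary data $(h_0,A)$ become $(e^{2\phi}h_0,e^\phi A)$, and $\tr h'(0)$ can be given any value. From now on we work with the compactified metrics.

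\section{The Bach tensor}

\subsection{The Weyl action with lapse and shift}
Consider
\begin{equation}\label{ADM}
\bar g=N^2dx^2+\gamma_{ij}(dy^i+X^idx)(dy^j+X^jdx).
\end{equation}
The slices have second fundamental form $L=\frac1{2N}(\gamma'-\cL_X\gamma)$, and we again put $H=\tr L$ and $A=\tf L$. In this section all operations refer to $\gamma$, and the index $0$ denotes the unit normal. The Riccati and Gauss equations give
\[
R_{0i0j}=-N^{-1}(L'-\cL_XL+D^2N)+L\circ L,\qquad \gamma^{kl}R_{kilj}=\Rc_\gamma-HL+L\circ L .
\]
The electric part $W_{0i0j}$ of the Weyl tensor is half the tracefree part of their difference. Thus $W_{0i0j}=-\frac12F$, where
\begin{equation}\label{G}
NF=G:=\tf(A'-\cL_XA+D^2N+N\Rc_\gamma)-\tfrac16\tr(\gamma'-\cL_X\gamma)\,A .
\end{equation}
This agrees with \eqref{AFS} when $N=1$ and $X=0$. By the Codazzi equation the magnetic part is $\pm\curl A$. Hence
\begin{equation}\label{action}
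\frac12\int|W|^2dV=\iint\left(N^{-1}|G|^2+4N|\curl A|^2\right)dv_\gamma\,dx .
\end{equation}

\subsection{The constraints}
\begin{lemma}\label{constraints}
For $\bar g=dx^2+h_x$, the components $B_{00}$ and $B_{0k}$ are nonzero constant multiples of $\mathcal H$ and $\mathcal M_k$. Up to a nonzero constant, $\tf B_{ij}$ equals $\tf h_x^{(4)}$ plus terms with at most three $x$-derivatives on each factor.
\end{lemma}

\begin{proof}
The gradient of \eqref{action} is a nonzero multiple of $B$. Vary $(N,X)$ from $(1,0)$ in a compactly supported direction $v=(n,X)$. Then $\dot A=-\frac12\cR v$ and $\dot G=\tf\dot A'-\frac13H\dot A+\cG_0v$. The integrand varies by
\[
2\langle F,\dot G\rangle+8\langle\curl A,\curl\dot A\rangle+n(4|\curl A|^2-|F|^2).
\]
The density $F^{ij}dv$ has $x$-derivative $(F'-4A\circ F-\frac13HF)^{ij}dv$. After integration by parts, the terms containing $\dot A$ therefore add up to $-2\langle S,\dot A\rangle$. The variation is the $x$-integral of
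\begin{equation}\label{weak}
\Gamma(F,S)[v]:=\int_\Sigma\langle S,\cR v\rangle+2\langle F,\cG_0v\rangle+n(4|\curl A|^2-|F|^2).
\end{equation}
Integrating by parts on $\Sigma$ gives $\Gamma(F,S)[v]=\int n\mathcal H-2\mathcal M(X)$. Finally, a tracefree variation $a$ of $\gamma$ has $\dot G=\frac12a''+\cdots$. The leading term of its Euler--Lagrange expression is $\tf F''=\frac12\tf h_x^{(4)}+\cdots$.
\end{proof}

Let $\fk=\{X:\cR(0,X)=\cG_0(0,X)=0\}\subset\ker\cK$. This is the space of conformal symmetries of $(h_0,A)$. On a closed manifold, \eqref{weak} shows that for any $F$ and $S$,
\begin{equation}\label{auto}
\int_\Sigma\mathcal M(X)=0\qquad\text{for all }X\in\fk .
\end{equation}

\subsection{The Bianchi identity}
Suppose $\tf B_{ij}=0$. Since $B$ is tracefree, $B_{ij}=-\frac13B_{00}h_{ij}$. Since $B$ is divergence-free,
\begin{equation}\label{Bianchi}
B_{00}'=-D^iB_{0i}-\tfrac43HB_{00},\qquad B_{0i}'=\tfrac13D_iB_{00}-HB_{0i}.
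\end{equation}
So if the constraints hold at $x=0$, they hold to all orders.

\section{Solving the constraints}

From here until Section 6, $\Sigma$ is closed and connected.

\subsection{Two tools}
The first tool is an oscillatory construction in the spirit of Nash \cite{N}.

\begin{lemma}\label{osc}
Let $f\ge0$ be continuous and let $Z$ be a continuous symmetric tensor. There are smooth TT tensors $U_j$ such that $U_j\rightharpoonup0$ and $|U_j|\to f$ in $L^2$, and
\[
\limsup_j\int|\langle U_j,Z\rangle|\le\frac2\pi\int f|Z| .
\]
\end{lemma}

\begin{proof}
Approximate $f$ in $L^2$ by a smooth $\rho\ge0$ supported in finitely many disjoint coordinate balls. In each ball choose a coordinate function $\phi$ and orthonormal tracefree symmetric tensors $e_1,e_2$ that annihilate $D\phi$. Put $V_m=\rho(e_1\cos m\phi+e_2\sin m\phi)$. Then $|V_m|=\rho$ and $V_m\rightharpoonup0$. Since $|\cos|$ has mean $2/\pi$, we have $\limsup\int|\langle V_m,Z\rangle|\le\frac2\pi\int\rho|Z|$. Also $\dv V_m$ is bounded and weakly null in $L^2$, so it tends to zero in $H^{-1}$. Hence $\|V_m-\Pi V_m\|_{L^2}\to0$. Take a diagonal sequence of the $\Pi V_m$.
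\end{proof}

The second tool is a regularity statement. We shall twice meet a weak solution $(n,X)\in H^2\times H^1$ of a strongly elliptic system in divergence form, of order four in $n$ and two in $X$. Its coefficients are smooth functions of $(y,n)$, and the $n$-equation has a source that is quadratic in $D^2n$ and $DX$.

Such a solution is smooth. Indeed $n$ is H\"older continuous, and the source lies in $L^1\subset W^{-2,p}$ for all $p<3$. The $L^p$ theory gives $(n,X)\in W^{2,p}\times W^{1,p}$. The source then lies in $L^{p/2}$ for all $p<3$, hence in $W^{-2,q}$ for all $q<\infty$. So $(n,X)\in W^{2,q}\times W^{1,q}$, and Schauder estimates complete the bootstrap.

\subsection{General data}
\begin{proposition}\label{general}
If $(h_0,A)$ is nowhere flat, then \eqref{H} and \eqref{M} have a smooth nondegenerate solution $(F,S)$.
\end{proposition}

\begin{proof}
Let $\mathcal V=\{(n,X)\in H^2\times H^1:X\perp\fk\}$, and take $U_j$ from Lemma \ref{osc} with $f=2|\curl A|$. We claim that for large $j$,
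\begin{equation}\label{inj}
\|\cR v\|_{L^2}+\|\cG_{U_j}v\|_{L^2}\ge c\|v\|_{\mathcal V}.
\end{equation}
If not, the left side tends to zero along a subsequence of unit vectors $v_j\rightharpoonup v=(n,X)$. Then $n_j\to n$ in $C^0\cap W^{1,4}$. So $\cK X_j$ converges in $L^2$, and $X_j\to X$ in $H^1$. It follows that $\Do n_j-nU_j$ converges strongly in $L^2$. Pair it with the weakly null sequence $nU_j$. Since
\[
\int\langle\Do n_j,nU_j\rangle=-\int U_j(Dn_j,Dn)\to0,
\]
we find $nU_j\to0$ in $L^2$. Thus $n\curl A=0$, $v_j\to v$ strongly, and $\cR v=\cG_0v=0$. In particular $v$ is smooth and nonzero, and $n\not\equiv0$ because $X\perp\fk$. We may assume that $n>0$ somewhere. Over $\{n>0\}$, consider the metric \eqref{ADM} with $x$-independent lapse $n$, shift $X$ and $\gamma=h_0$. Its slices have tracefree second fundamental form $A$, with $G=\cG_0v=0$ and $\curl A=0$. It is conformally flat, contrary to hypothesis. This proves \eqref{inj}.

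Define $S_j$ in the image of $\cK$ by
\[
\int\langle S_j,\cK X\rangle=-2\int\langle U_j,\cG_0(0,X)\rangle\qquad\text{for all }X\perp\ker\cK .
\]
Then $S_j$ is smooth and $S_j\rightharpoonup0$. We have $\Gamma(U_j,S_j)\to0$ in $\mathcal V^*$, because $U_j$ is TT, $|U_j|^2\to4|\curl A|^2$ in $L^1$, $H^2\subset C^0$ is compact and $\ker\cK$ is finite-dimensional. For $v\in\mathcal V$ put $F=U_j+\cG_{U_j}v$ and $S=S_j+\cR v$. Then for $\tilde v=(\tilde n,\tilde X)$,
\[
\Gamma(F,S)[\tilde v]=\Gamma(U_j,S_j)[\tilde v]+\int\langle\cR v,\cR\tilde v\rangle+2\langle\cG_{U_j}v,\cG_{U_j}\tilde v\rangle-\tilde n|\cG_{U_j}v|^2 .
\]
The linear part is uniformly invertible by \eqref{inj}, and the quadratic part is uniformly bounded. The contraction principle gives $v_j\to0$ with $\Gamma(F,S)=0$ on $\mathcal V$. By \eqref{auto} both constraints hold, and $v_j$ is smooth by Section 4.1. Since $F-U_j\to0$ in $L^2$, the estimate \eqref{inj} persists with $F$ in place of $U_j$. This is nondegeneracy.
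\end{proof}

\subsection{Neumann data}
To impose the Neumann condition at both ends of a thin collar, we shall need $\Phi$ to be TT at leading order. For a metric $h$ and a tracefree tensor $U$, define
\[
\cE_{h,U}(N,Y)=\int_\Sigma\tfrac13N^{-3}|U+\cK Y|^2+N^{-1}|\Do N+NZ|^2,\qquad N>0 .
\]
This plays the role of the thin sandwich functional of general relativity \cite{BF}. Put
\begin{equation}\label{hat}
\hat h=N^{-2}h,\qquad\hat U=N^{-2}(U+\cK Y).
\end{equation}
Then $\hat Z=Z+N^{-1}\Do N$ and $\cE_{h,U}(N\tilde N,Y+\tilde Y)=\cE_{\hat h,\hat U}(\tilde N,\tilde Y)$. The point $(1,0)$ is critical for $\cE_{h,U}$ exactly when
\begin{equation}\label{crit}
\dv U=0,\qquad2\dv\dv Z+|Z|^2-|U|^2=0 .
\end{equation}
The quadratic Taylor term there is
\begin{equation}\label{q}
q(n,Y)=\int_\Sigma|\Do n|^2+2|U|^2n^2-2n\langle U,\cK Y\rangle+\tfrac13|\cK Y|^2 .
\end{equation}

\begin{lemma}\label{stable}
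Suppose that $[h_0]$ contains no metric of constant curvature. Then there are $h\in[h_0]$ and a smooth solution $U$ of \eqref{crit} such that $q(n,Y)\ge c(\|n\|_{H^2}^2+\|\cK Y\|_{L^2}^2)$ and such that $U$ and $Z$ are linearly independent at some point.
\end{lemma}

\begin{proof}
Start from a metric $h\in[h_0]$ of constant scalar curvature \cite{Scho}. Then $\dv Z=0$, and $Z\not\equiv0$ by hypothesis. Take $U_j$ from Lemma \ref{osc} with $f=|Z|$. Define $\cE_\infty$ by replacing $|U+\cK Y|^2$ in $\cE_{h,U}$ with $|Z|^2+|\cK Y|^2$. Then
\[
\cE_{h,U_j}-\cE_\infty=\int\tfrac13N^{-3}(|U_j|^2-|Z|^2)-\tfrac43U_j(DN^{-3},Y).
\]
The space $H^2\subset C^0$ is an algebra and $H^1\subset L^4$ is compact. So this difference tends to zero in $C^2$ on a fixed ball about $(1,0)$ in $H^2\times(H^1\cap(\ker\cK)^\perp)$.

The functional $\cE_\infty$ is critical at $(1,0)$, with quadratic term
\[
\int|\Do n|^2+2|Z|^2n^2+\tfrac13|\cK Y|^2 .
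\]
This form is coercive unless some $n\not\equiv0$ has $D^2n=\lambda h$ and vanishes on the open set $\{Z\ne0\}$. But then $D\lambda=-\frac12\Rc(Dn)$, so $(n,Dn,\lambda)$ solves a linear ODE along every curve, and $n\equiv0$.

By the inverse function theorem, $\cE_{h,U_j}$ has critical points $(N_j,Y_j)\to(1,0)$ with coercive Hessian. They are smooth by Section 4.1. The associated pairs $(\hat h_j,\hat U_j)$ of \eqref{hat} satisfy \eqref{crit} and the bound on $q$. In $L^2$ we have $\hat U_j-U_j\to0$ and $\hat Z_j\to Z$. Measuring with $h$, we obtain
\[
\int|\hat U_j||\hat Z_j|\to\int|Z|^2,\qquad\limsup\int|\langle\hat U_j,\hat Z_j\rangle|\le\frac2\pi\int|Z|^2 .
\]
So for large $j$ the two tensors are not everywhere parallel.
\end{proof}

\begin{lemma}\label{approx}
Let $(h,U)$ be as in Lemma \ref{stable}. There are metrics $\bar g_\e=dx^2+h_x$ on $[0,\e]\times\Sigma$ with $B=O(\e^\infty)$ and with the following properties. The tensor $\e^{-2}(h_{\e t}-h)$ is smooth in $(\e,t,y)$ up to $\e=0$. The metric at $x=0$ lies in $[h]$, $L=0$ at $x=0$, and $A=0$ at $x=\e$. Finally, with $t=x/\e$,
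\begin{equation}\label{profile}
A=\e t(1-t)U+O(\e^3),\qquad F=(1-2t)U+Z+O(\e^2).
\end{equation}
\end{lemma}

\begin{proof}
We work with formal series in $\e^2$. Let $N=1+O(\e^2)$ and $Y=O(\e^2)$ be such series on $\Sigma$, and define $\hat h,\hat U$ by \eqref{hat}. Put $h_{\e t}=\hat h+\e^2u(t)$ with $\tr_{\hat h}u=0$. Each term of $B_{ij}$ contains four derivatives, an even number of them in $x$. By Lemma \ref{constraints}, the equation $\tf B_{ij}=0$ therefore has the form $u_{tttt}=\e^2(\cdots)$. It has a unique formal solution with
\[
u(0)=u_t(0)=0,\qquad u_{tt}(0)=\Phi,\qquad u_{ttt}(0)=-4\hat U .
\]
Since $u_t(1)=\Phi-2\hat U+O(\e^2)$, the condition $A=0$ at $t=1$ determines $\Phi=2\hat U+O(\e^2)$ in terms of $N$ and $Y$.

At $x=0$ we now have $A=0$, $F=\hat U+\hat Z+O(\e^2)$ and $S=-2\hat U/\e$. The constraints become \eqref{crit} for $(\hat h,\hat U)$, with an $O(\e^2)$ error in the second equation only. Equivalently, $\partial_Y\cE_{h,U}(N,Y)=0$ and $\partial_N\cE_{h,U}(N,Y)=O(\e^2)$. At each order this is a linear elliptic system for the next coefficients of $(N,Y)$, with the operator defined by $q$. The source in the $Y$-equation is the divergence of a tracefree tensor, so it is orthogonal to $\ker\cK$. By coercivity the system has a smooth solution. Then \eqref{Bianchi} shows, order by order in $\e$, that all of $B$ vanishes.

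Sum the series for $N$ and $u$ by Borel's lemma, keeping $u=u_t=0$ at $t=0$. The remaining value $A|_{t=1}$ is $O(\e^\infty)$, and we remove it by subtracting $2\e t^2(t-1)A|_{t=1}$ from $h_{\e t}$. Since $u=(t^2-\frac23t^3)U+O(\e^2)$, we obtain \eqref{profile}.
\end{proof}

\section{Thin collars}

We consider two types of family $\bar g_\e=dx^2+h_x$ on $M_\e=[0,\e]\times\Sigma$. In \emph{type I}, $h_x$ is smooth and independent of $\e$, and its Taylor series is a nondegenerate Poincar\'e--Bach series. \emph{Type II} is the family of Lemma \ref{approx}. In both cases $B=O(\e^\infty)$ and
\[
h_{\e t}=h+2\e tL_0+\e^2u(\e,t,y)
\]
with $u$ smooth. Thus $L$, $L'$, $F$ and $\e F'$ are bounded, together with their tangential derivatives. Put $A_0=\tf L_0$, which is zero in type II. Unless stated otherwise, operators on $\Sigma$ and the space $\fk$ are formed from $(h,A_0)$.

\begin{proposition}\label{thin}
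For small $\e$ there is a smooth Bach-flat metric $\tilde g_\e=\bar g_\e+O(\e^\infty)$ on $M_\e$ that induces the same metric and the same tracefree second fundamental form as $\bar g_\e$ on both boundary components.
\end{proposition}

We find $\tilde g_\e$ as a critical point of a gauge-fixed Weyl action, and then show that it is Bach-flat.

\subsection{The variational problem}
A bar over a tensor on $\Sigma$ denotes its average over $x\in[0,\e]$. Put $\|f\|_s^2=\e^{-1}\int_0^\e\|f\|^2_{H^s(\Sigma)}dx$. In this section, $\langle\cdot,\cdot\rangle$ is the inner product of $\|\cdot\|_0$. A triple $k=(a,X,n)$ determines the metric \eqref{ADM} with $\gamma=h_x+a$ and $N=1+n$. Define
\[
\nn k_s=\|a''\|_s+\|a'\|_{s+1}+\|a\|_{s+2}+\|X'\|_{s+1}+\|X\|_{s+2}+\|n'\|_{s+1}+\|n\|_{s+2}.
\]
For $s\in\mathbb Z$, let $\cX^s$ be the space of $k$ of finite norm such that
\begin{enumerate}
\item[(a)] each $a(x)$ is TT, and $\Pi_0X(x)$ is independent of $x$ and orthogonal to $\fk$;
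\item[(b)] $a=0$ and $\tf_{h_x}(a'-\cL_Xh_x)=2nA$ at $x=0$ and at $x=\e$.
\end{enumerate}
The linear conditions (b) say exactly that $\gamma$ and $A$ keep their boundary values. Let $\mathcal W$ be $\e^{-1}$ times \eqref{action}, and set
\[
\cF(k)=\mathcal W(k)+\|\sigma\|_1^2,\qquad\sigma=n'+\dv X,
\]
where $\|\sigma\|_1^2=\|\sigma\|_0^2+\|D\sigma\|_0^2$.

The boundary conditions can be decoupled. Put $\zeta=\Pi_0X$. For each endpoint $z\in\{0,\e\}$, let $\gamma_z$ and $A_z$ be the boundary values there, and use \eqref{York} to define
\[
(p_z(x),V_z(x))=T_{\gamma_z}^{-1}\bigl(2n(x)A_z+\tf_{\gamma_z}\cL_\zeta\gamma_z\bigr).
\]
Subtract $\chi_z(x)(\int_z^xp_z,V_z,0)$ from $k$, where $\chi_z$ is a cutoff equal to $1$ near $z$ and $0$ near the other endpoint. This invertible change of variables turns (b) into $a=a'=0$ and $X=\zeta$ at the ends. In particular, $\zeta$ and the boundary values of $n$ are unrestricted by (b), and smooth elements are dense in $\cX^s$.

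\subsection{The second variation}
Let $Q$ be the quadratic Taylor term of $\cF$ at $0$.

\begin{lemma}\label{coercive}
There is $c>0$ such that $Q(k)\ge c\nn k_0^2$ on $\cX^0$ for all small $\e$.
\end{lemma}

\begin{proof}
Assume $\nn k_0=1$, and write $\simeq$ for equality up to $O(\e)$. One and two dots denote linear and quadratic Taylor terms in $k$. Undotted $A$, $F$ and $L$ refer to the background.

\emph{Step 1: reduction.} Both $\dot A$ and $\ddot A$ vanish at the ends. Put $b=\tf_h\dot A$. The formula for $A$ gives
\begin{equation}\label{b}
b=\tfrac12(a'-\cK X)-nA_0+\rho,
\end{equation}
where $\rho$ is a sum of terms $(h_x-h)*(a',DX)$, $X*D(h_x-h)$, $n(A-A_0)$ and $a*L$. The Poincar\'e inequality in $x$ applies to $\dot A$, to $a$, and to $a'$, which has mean zero. Together with $\tr_{h_x}\dot A=a*A$, it gives
\begin{equation}\label{small}
\begin{gathered}
\|\dot A\|_0+\|a'\|_0+\|a\|_1+\|\rho\|_1\le C\e,\qquad\|a\|_0+\|\dot A-b\|_0\le C\e^2,\\
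\|\rho'\|_0\le C(\e+\|n\|_0+\|X\|_1).
\end{gathered}
\end{equation}
For fixed $\gamma$ the tensor $NA$ is affine in $X$ and independent of $N$. Hence
\begin{equation}\label{ddA}
\ddot A=-n\dot A+a*(a,a',X,DX)+X*Da .
\end{equation}
Now expand \eqref{action}, using
\[
N^{-1}|G|^2=N|F|^2+2F\cdot(G-NF)+N^{-1}|G-NF|^2 .
\]
The result is
\[
Q\simeq\|\dot G-nF\|_0^2+2\langle F,\ddot A'\rangle+4\|\curl b\|_0^2+\|\sigma\|_1^2 .
\]
To see this, note that for fixed $\gamma$ and $A$ the tensor $G$ is affine in $(N,X)$. So each omitted term, after integration by parts on $\Sigma$, has one of the small factors $\dot A$, $a$, $Da$ or is a background error of size $\e$. Its other factor is bounded in $\|\cdot\|_0$.

The linearized Ricci tensor on TT tensors is $-\frac12\Delta$ plus terms of order zero. Therefore $\dot G-nF\simeq b'-\frac12\Delta a+\cG_F(n,X)$ in $\|\cdot\|_0$, with $F=F(x)$. Integrating by parts in $x$ and using \eqref{ddA} gives $\langle F,\ddot A'\rangle\simeq\langle F',nb\rangle$. Here the bound $\|a\|_0\le C\e^2$ compensates for $F'=O(\e^{-1})$, once the derivative in $X*Da$ has been moved off $a$. Thus
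\begin{equation}\label{Q1}
Q\simeq\|b'-\tfrac12\Delta a+\cG_F(n,X)\|_0^2+4\|\curl b\|_0^2+2\langle F',nb\rangle+\|\sigma\|_1^2 .
\end{equation}

\emph{Step 2: cross terms.} Write $b=b_0+\cK V$ as in Section 2.2, so that $\|b_0\|_0+\|V\|_1\le C\e$. Projecting \eqref{b} gives
\[
a'\simeq2b_0+2\Pi(nA_0)\ \text{ in }\|\cdot\|_1,\qquad X\simeq-2V+X_1\ \text{ in }\|\cdot\|_2,
\]
where $X_1$ is determined by $nA_0$ and $\zeta$ and satisfies $\|X_1\|_3\le C$. We integrate by parts and use \eqref{small}, $b|_{\partial M_\e}=0$ and the identities of Section 2.2:
\begin{align*}
\langle\Delta a,\cG_F(n,X)\rangle&\simeq0,\\
-\langle b',\Delta a\rangle&=-\langle Db,Da'\rangle\simeq-2\|Db_0\|_0^2,\\
4\|\curl b\|_0^2&\simeq4\|Db_0\|_0^2+4\|\curl\cK V\|_0^2,\\
2\langle b',\cG_F(n,X)-\Do n\rangle&\simeq2\langle F',nb\rangle,\\
2\langle b',\Do n\rangle&=2\langle\dv\cK V,Dn'\rangle\\
&\simeq\tfrac{16}3\|D\dv V\|_0^2+\tfrac83\langle D\dv V,D\sigma\rangle .
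\end{align*}
The first line holds because $\dv\Delta a$ is of first order in $a$ and $\cG_F(n,X)-\Do n$ is bounded in $\|\cdot\|_1$. The last uses \eqref{divK}, the relation $n'\simeq\sigma+2\dv V-\dv X_1$, and $\langle D\dv V,D\dv X_1\rangle\simeq0$.

The form $\frac{16}3\xi^2+\frac83\xi\eta+\eta^2$ is positive definite. So \eqref{Q1} and elliptic estimates on $\Sigma$ give
\begin{equation}\label{Q2}
\begin{gathered}
Q\ge Q_0+c(\|a\|_2^2+\|b\|_1^2+\|\sigma\|_1^2)-C\e,\\
Q_0:=\|b'\|_0^2+\|\cG_F(n,X)\|_0^2+4\langle F',nb\rangle .
\end{gathered}
\end{equation}

\emph{Step 3: the remaining form.} We claim that
\begin{equation}\label{Q3}
Q_0\ge c(\|b'\|_0^2+\|n\|_2^2+\|X\|_1^2)-C\e .
\end{equation}
By \eqref{b} and \eqref{small}, $\|\cR(n,X)\|_0\le C\e$.

In type I, $F'$ is bounded. So the last term of $Q_0$ is $O(\e)$, and $F(x)\simeq F(0)$. The pair $(\cR,\cG_{F(0)})$ controls the $H^2\times H^1$ norm up to a compact term. By nondegeneracy it is injective when $X\perp\fk$. It therefore controls that norm on each slice, and \eqref{Q3} follows.

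In type II, $\fk=\ker\cK$, so $\Pi_0X=0$ and $\|X\|_1\le C\e$. Put $\theta=1-2t$, which has mean $0$ and mean square $\frac13$. By \eqref{profile}, $\cG_F(n,X)\simeq\Do n-\theta nU$ and $\e F'\simeq-2U$. Since $\|n-\bar n\|_1\le C\e$, one integration by parts gives
\[
\|\cG_F(n,X)\|_0^2\simeq\|\Do\bar n\|_0^2+\|\Do(n-\bar n)\|_0^2+\tfrac13\|\bar nU\|_0^2 .
\]
Write $b'=\theta m+r$, where $m$ is independent of $x$ and $\overline{\theta r}=0$. Integration by parts in $x$ shows that $m=6\bar b/\e$. In this type $h_x-h=O(\e^2)$, so
\[
b=\tfrac12(a'-\cK X)-\e t(1-t)nU+O(\e^2)\quad\text{in }\|\cdot\|_0 .
\]
Hence $m\simeq\cK Y-\bar nU$ with $Y=-3\bar X/\e$. Also $4\langle F',nb\rangle\simeq-\frac43\langle\bar nU,m\rangle$ and $\|b'\|_0^2=\frac13\|m\|_0^2+\|r\|_0^2$. Adding these and comparing with \eqref{q}, we find
\[
Q_0\simeq q(\bar n,Y)+\|r\|_0^2+\|\Do(n-\bar n)\|_0^2 .
\]
Lemma \ref{stable} now gives \eqref{Q3}.

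\emph{Step 4: conclusion.} By \eqref{b} and the York decomposition, the quantities in \eqref{Q2} and \eqref{Q3} control $\|a'\|_1+\|X\|_2$ up to $O(\e)$. They then control $\|n'\|_1=\|\sigma-\dv X\|_1$. Differentiating \eqref{b} in $x$ and using $\Pi_0X'=0$, we see that they also control $\|a''\|_0+\|X'\|_1$. Hence $Q\ge c-C\e$.
\end{proof}

\subsection{A smooth critical point}
We call a bound \emph{polynomial} if it has the form $C\e^{-m}$. The constants may depend on the order of differentiation, but the range of $\e$ will not.

\begin{lemma}\label{exist}
For small $\e$, $\cF$ has a critical point $k$ that is smooth on $M_\e$ and is $O(\e^\infty)$.
\end{lemma}

\begin{proof}
\emph{Existence.} The norm $\nn k_s$ controls
\begin{align*}
J_1k&=(a,a',Da,X,DX,n,Dn)&&\text{in }L^\infty_xH^s,\\
J_2k&=(a'',Da',D^2a,X',DX',D^2X,n',Dn',D^2n)&&\text{in }L^2_xH^s .
\end{align*}
The integrand of $\cF$ is a quadratic polynomial in $J_2k$ with coefficients smooth in $J_1k$. For $s\ge2$, $H^s(\Sigma)$ is an algebra. So $d\cF$ is a smooth map from a ball in $\cX^s$ to $(\cX^{-s})^*$, with polynomially bounded derivatives. The boundary terms in the first variation of $\mathcal W$ involve only the variations of $\gamma$ and $A$, which vanish by (b). Thus $d\cF(0)$ is the pairing with a multiple of the Bach tensor of $\bar g_\e$, and is $O(\e^\infty)$.

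By Lemma \ref{coercive}, $\mathbf L=d^2\cF(0)$ is an isomorphism $\cX^0\to(\cX^0)^*$. In the decoupled variables of Section 5.1, $\mathbf L$ is built from $\partial_x$, integration in $x$ and pseudodifferential operators on $\Sigma$. Their commutators with powers of $\Lambda=(1-\Delta)^{1/2}$ are one tangential order lower than the products. Test the equation against a mollification of $\Lambda^{2s}k$, projected so as to satisfy (a). This gives
\[
\nn k_s\le C\e^{-m}\bigl(\|\mathbf Lk\|_{(\cX^{-s})^*}+\nn k_{s-1}\bigr).
\]
By induction $\mathbf L:\cX^s\to(\cX^{-s})^*$ has a polynomially bounded inverse for each $s\ge0$. The contraction principle gives a critical point with $\nn k_3\le C_m\e^m$ for every $m$.

\emph{Tangential regularity.} For small $\e$, $d^2\cF(k)$ has a polynomially bounded inverse on both $\cX^2$ and $\cX^3$. Suppose that $k\in\cX^{j+2}$ for some $j\ge1$, with a polynomial bound. In the decoupled variables, apply $j$ Lie derivatives along vector fields on $\Sigma$ to $d\cF(k)=0$. The projected $j$th derivative of $k$ lies in $\cX^2$ and solves the linearized equation. The source involves at most $j-1$ Lie derivatives of $k$, so it lies in $(\cX^{-3})^*$. The $j$th derivative therefore lies in $\cX^3$. By induction $k$ is polynomially bounded in every $\cX^s$.

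\emph{Normal regularity.} We now regard $\cF$ as a one-dimensional variational integral in $x$, with values in smooth tensors on $\Sigma$. The highest $x$-derivatives $w=(a'',X',n')$ enter only through $\sigma$ and through the field $F$ of the perturbed metric,
\[
F=N^{-2}\bigl(\tfrac12T_\gamma(a'',X')-n'A\bigr)+\cdots .
\]
The momentum conjugate to $(a'',X')$ is $T_\gamma^*(N^{-1}F)$. That conjugate to $n'$ is $2\Lambda^2\sigma$ plus a multiple of $F\cdot A$. Since $T_\gamma$ is invertible, the momenta determine first $F$, then $n'$, and then $(a'',X')$.

The Euler--Lagrange equations express the $x$-derivatives of the momenta through terms at most quadratic in $w$ and its tangential derivatives, and through $x$-integrals of such terms. So the momenta are $W^{1,1}$ in $x$ with values in every $H^s$, and hence so is $w$. In the same way, $w\in W^{j,1}$ implies $w\in W^{j+1,1}$. Thus $k$ is smooth, with polynomial bounds in every $C^j$. Interpolation with the bound on $\nn k_3$ gives $k=O(\e^\infty)$.
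\end{proof}

\subsection{The Bach equation}
\begin{proof}[Proof of Proposition \ref{thin}]
Let $\tilde g_\e$ be the metric given by Lemma \ref{exist}. At this metric write
\[
d\mathcal W=\langle\mathcal A,\dot\gamma\rangle+\langle\mathcal B,\dot X\rangle+\langle\mathcal C,\dot N\rangle .
\]
This formula holds for compactly supported variations and for variations in $\cX^0$. We must show that $\mathcal A$, $\mathcal B$ and $\mathcal C$ vanish.

Put $\omega=2\Lambda^2\sigma$. Criticality says that $d\mathcal W+\langle\omega,\dot N'+\dv\dot X\rangle=0$ on $\cX^0$. Hence
\[
\mathcal A=\cK\alpha+\psi h,\qquad\mathcal B=D\omega+\beta,\qquad\mathcal C=\omega',\qquad\omega|_{\partial M_\e}=0,
\]
where $\alpha(x)\perp\ker\cK$ and $\beta(x)\in\ker\cK$. Varying $\zeta$ shows that $\bar\beta\in\fk$. At $x=0$, $\beta=\mathcal B$ is a constant multiple of the density $\mathcal M\,dv_\gamma$ of the boundary, whose data are conformal to $(h,A_0)$. So $\beta(0)\perp\fk$ by \eqref{auto}. Each of the two components of $\beta$ thus has mean zero or vanishes at $x=0$. With $e=\|\omega'\|_0+\|D\omega\|_0$, we obtain
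\begin{equation}\label{poinc}
\|\beta\|_0\le C\e\|\beta'\|_0,\qquad\|\omega\|_0\le\e e .
\end{equation}

The action is invariant under conformal changes, tangential diffeomorphisms and normal displacements. So $d\mathcal W$ annihilates the following variations $(\dot\gamma,\dot X,\dot N)$, for compactly supported $\phi$, $\xi$ and $\nu$:
\[
(2\phi\gamma,0,\phi N),\quad(\cL_\xi\gamma,\xi'+[\xi,X],\xi N),\quad(2\nu L,N\nabla\nu-\nu\nabla N,\nu'-X\nu).
\]
Here $\nabla$ is the gradient of $\gamma$. Recall that $\gamma-h$, $X$ and $N-1$ are $O(\e)$ with their tangential derivatives, and that $L$ is bounded.

The first invariance gives $\|\psi\|_0\le C(e+\e\|\mathcal A\|_0)$. The second gives, on each slice and for every $\xi$,
\[
\int_\Sigma\mathcal A\cdot\cL_\xi\gamma-\mathcal B'\cdot\xi+\mathcal B\cdot[\xi,X]+\mathcal C\,\xi N=0 .
\]
Take $\xi=\alpha(x)$, which is orthogonal to $\beta'$, and then $\xi=\beta'(x)$. In both cases move the derivative off $D\omega'$. This gives
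\begin{align*}
\|\cK\alpha\|_0&\le C(\|\psi\|_0+\e\|\mathcal A\|_0+e+\e\|\beta\|_0),\\
\|\beta'\|_0&\le C(\|\mathcal A\|_0+e+\e\|\beta\|_0).
\end{align*}
With \eqref{poinc} we conclude that $\|\mathcal A\|_0\le Ce$ and $\|\beta\|_0\le C\e e$. By density, the third invariance holds for $\nu=\omega$. It yields
\[
\|\omega'\|_0^2+\|D\omega\|_0^2\le C\bigl(\|\omega\|_0\|\mathcal A\|_0+\|\beta\|_0e+\e e^2\bigr)\le C\e e^2 .
\]
So $e=0$ for small $\e$, and $\mathcal A$, $\mathcal B$ and $\mathcal C$ all vanish.
\end{proof}

\section{Proof of the main theorems}

\begin{proof}[Proof of Theorem \ref{t1}]
By conformal invariance we may solve $B=0$ for $dx^2+h_x$. The $T_i$ prescribe $\tr_{h_0}h_x$, and $A,F,S$ prescribe the first three $x$-derivatives of $\tf_{h_0}h_x$ at $x=0$. By Lemma \ref{constraints}, the equation $\tf B_{ij}=0$ is a fourth-order system in Cauchy--Kovalevskaya form for $\tf_{h_0}h_x$. It has a unique formal solution, which converges when the data are analytic. By Lemma \ref{constraints} and \eqref{Bianchi}, this solution is Bach-flat exactly when \eqref{H} and \eqref{M} hold. This proves (i) and (ii).

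The condition $A=F=0$ is conformally invariant, since $F$ is a component of the Weyl tensor. It holds for Poincar\'e--Einstein metrics by Section 2.3. Conversely, suppose that it holds. Multiply $dx^2+h_x$ by $\exp(2\phi(y)x^i)$ and return to Gaussian coordinates. This adds $2\phi x^ih_0+O(x^{i+1})$ to $h_x$, so we can adjust the $T_i$ one after another. First arrange that $T_1=T_3=0$ and $T_2=-2\tr P_{h_0}$. Then $h'(0)=0$, $h''(0)=-2P_{h_0}$, and $h'''(0)$ is TT by \eqref{M}. Some formal Poincar\'e--Einstein metric has these coefficients. Adjust the $T_i$ with $i\ge4$ to match its traces. By the uniqueness in (i), the two series then agree.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
For (i), sum the series by Borel's lemma to obtain a family of type I, and apply Proposition \ref{thin}. In Gaussian coordinates at $x=0$, the metric $\tilde g_\e$ has the given $h(0)$ and $\tf h'(0)$. Its other coefficients differ from the given ones by $O(\e^\infty)$. A conformal factor $1+O(\e^\infty)$ restores $\tr h'(0)$, and Section \ref{compact} provides $g_\e$.

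For (ii), Section \ref{compact} shows that it is enough to realize $(h_0,A)$ up to conformal change. If the pair is nowhere flat, combine Proposition \ref{general}, Theorem \ref{t1} and part (i). An analytic pair is nowhere flat unless $\curl A\equiv0$. In that case $F=S=0$ solves the constraints, and the series with $T_i=0$ converges on a closed collar. If $A\equiv0$, apply Theorem \ref{t3}(ii), unless $[h_0]$ contains a metric $h$ of constant curvature. In that last case use the conformally flat metric $dx^2+h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
For (i), change the metric conformally so that $Z=0$. We still have $A=0$, so integrating \eqref{H} gives $\int|F|^2=0$. Now apply Theorem \ref{t1}(iii).

For (ii), apply Proposition \ref{thin} to the family of Lemma \ref{approx}. Both boundary components of $\tilde g_\e$ are umbilic, and the first carries the class $[h_0]$. By Section \ref{compact} we obtain a complete metric $g_\e$ with $h'(0)=0$ at both ends and $h(0)=h_0$ at the first. The Weyl tensor of $\tilde g_\e$ is bounded, so the conformally invariant energy is $O(\e)$.

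Choose $y_0$ at which $U$ and $Z$ are linearly independent. At $p=(0,y_0)$ the metric $\bar g_\e$ has $F\to U+Z$ and $\e F'\to-2U$, and these limits are independent. In particular $F(p)\ne0$ for $\tilde g_\e$. The magnetic part of $W$ vanishes on the umbilic boundary, so both $W^+$ and $W^-$ are nonzero at $p$.

To exclude Einstein metrics we use the classical obstruction of \cite{KNT}. Put
\[
C_{abc}=\nabla^dW_{dabc},\qquad v^d=W^{dabc}C_{abc},\qquad\Xi_{abc}=|W|^2C_{abc}-4v^dW_{dabc}.
\]
A conformal change adds a term $\Upsilon^dW_{dabc}$ to $C$, up to scale. Since $W^{dabc}W_{eabc}=\frac14|W|^2\delta^d_e$, the tensor $\Xi$ is conformally covariant. It vanishes for Einstein metrics. For $\bar g_\e$ we have $L=0$ along $x=0$, so there
\[
\Xi_{i0j}=-\tfrac12\bigl(|W|^2F'-4v^0F\bigr)_{ij}.
\]
Hence $|\Xi(p)|\ge c/\e$ for $\bar g_\e$, and $\Xi(p)\ne0$ for $\tilde g_\e=\bar g_\e+O(\e^\infty)$.

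Near any interior point, $\tilde g_\e$ is conformal to a metric of constant scalar curvature. That metric satisfies $\Delta\Rc=\mathrm{Rm}*\Rc$, an analytic elliptic system in harmonic coordinates, so it is real-analytic by Morrey's theorem \cite{Mor}. Suppose that $\Xi$, $W^+$ or $W^-$ vanished on an open set, passing to the orientation cover if necessary. It would then vanish throughout the connected interior, and so at $p$. This is a contradiction.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AW} A Alaee and E Woolgar, \emph{Formal power series for asymptotically hyperbolic Bach-flat metrics}, arXiv:1809.06338.
\bibitem{An} MT Anderson, \emph{On the structure of conformally compact Einstein metrics}, Calc Var PDE 39 (2010) 459--489.
\bibitem{BF} R Bartnik and G Fodor, \emph{On the restricted validity of the thin sandwich conjecture}, Phys Rev D 48 (1993) 3596--3599.
\bibitem{BG} S Blitz and AR Gover, \emph{Conformal hypersurface invariants and Bach-type boundary problems}, arXiv:2511.02072.
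\bibitem{Bo} DG Boulware, \emph{Quantization of higher derivative theories of gravity}, in Quantum Theory of Gravity (Adam Hilger, 1984).
\bibitem{FG} C Fefferman and CR Graham, \emph{The Ambient Metric}, Annals of Mathematics Studies 178 (Princeton, 2012).
\bibitem{GS} MJ Gursky and G Sz\'ekelyhidi, \emph{A local existence result for Poincar\'e--Einstein metrics}, arXiv:1712.04017.
\bibitem{GZ} MJ Gursky and S Zhang, \emph{Rigidity for Bach-flat metrics on manifolds with boundary and applications}, arXiv:2007.04355.
\bibitem{KOT} J Kluso\v n, M Oksanen and A Tureanu, \emph{Hamiltonian analysis of curvature-squared gravity with or without conformal invariance}, arXiv:1311.4141.
\bibitem{KNT} CN Kozameh, ET Newman and KP Tod, \emph{Conformal Einstein spaces}, Gen Rel Grav 17 (1985) 343--352.
\bibitem{Ma} J Maldacena, \emph{Einstein gravity from conformal gravity}, arXiv:1105.5632.
\bibitem{Mon} V Moncrief, \emph{Spacetime symmetries and linearization stability of the Einstein equations I}, J Math Phys 16 (1975) 493--498.
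\bibitem{Mor} CB Morrey, \emph{On the analyticity of the solutions of analytic non-linear elliptic systems of partial differential equations I}, Amer J Math 80 (1958) 198--218.
\bibitem{N} J Nash, \emph{$C^1$ isometric imbeddings}, Ann Math 60 (1954) 383--396.
\bibitem{Schi} R Schimming, \emph{Cauchy's problem for Bach's equations of general relativity}, Banach Center Publ 12 (1984) 225--231.
\bibitem{Scho} R Schoen, \emph{Conformal deformation of a Riemannian metric to constant scalar curvature}, J Diff Geom 20 (1984) 479--495.
\bibitem{Y} JW York, \emph{Conformally invariant orthogonal decomposition of symmetric tensors on Riemannian manifolds and the initial-value problem of general relativity}, J Math Phys 14 (1973) 456--464.
\end{thebibliography}

\end{document}
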